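\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Relative class groups and a conjecture of Malle]
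{Lower bounds for relative class groups and counterexamples to a conjecture of Malle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R29; Secondary 11R32, 11R34, 20C20.}
\keywords{relative class group; Cohen--Lenstra heuristics; Selmer group; permutation module}

\begin{abstract}
Let $K/k$ be an extension of number fields of degree prime to $p$.
We bound the $p$-rank of its relative class group from below, using the
unramified Selmer group of any subquotient of the mod $p$ augmentation module.
The error term does not depend on the ramification of $K/k$.
We deduce that Malle's conjecture on the distribution of class groups,
in the generality in which it was stated, is false for every prime $p$.
For example, $\Q(\sqrt{-510510})$ has infinitely many extensions of degree $21$
with Galois group $\PSL_3(\F_4)$, and all of them have even relative class number.
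The conjecture predicts an odd one with positive probability.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Since the work of Cohen--Lenstra \cite{CL} and Cohen--Martinet \cite{CM},
the class groups in a family of extensions of a fixed number field
have been expected to behave like random modules.
Malle \cite{Ma1} found numerically that the original predictions
fail at $p$ when the base field contains the $p$-th roots of unity,
and he proposed a corrected distribution in \cite{Ma2}.
His conjecture asks $p$ to be prime to the degree of the extensions,
but allows it to divide the order of their Galois group.
It thereby covers the $2$-class groups of non-Galois cubic fields,
for which Bhargava \cite{Bh} determined the average number of $2$-torsion elements.
Adam--Malle \cite{AM} treated base fields with more roots of unity,
and Sawin--Wood \cite{SW} gave a general prediction for primes
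not dividing the order of the Galois group.
Here we prove a lower bound for relative class groups (Theorem \ref{thmmain}).
For certain doubly transitive Galois groups, it forces the relative class group
of \emph{every} field in the family to be large as soon as the class group
of the base field is large.
This disproves Malle's conjecture for $p=2$ over almost all quadratic base fields
(Corollary \ref{cor21}), and for each $p$ over suitable base fields
(Corollary \ref{corall}).

We first fix the setting.
Let $p$ be a prime number and $k$ a number field, with absolute Galois group $G_k$.
Write $a(k)$ for the number of infinite places of $k$.
Let $K/k$ be an extension of degree $n$, and $\Omega$ the set of
$k$-embeddings $K\hookrightarrow\overline k$.
By the \emph{Galois group} of $K/k$ we mean the permutation group
that $G_k$ induces on $\Omega$.
The \emph{relative class group} $\Cl(K/k)$ is the kernel of the norm map
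$\Cl(K)\to\Cl(k)$.

A \emph{situation} $\Sigma=(G,k,\sigma)$ consists of a transitive permutation group $G$
of degree $n$, a number field $k$, and a signature $\sigma$.
Let $\cK(\Sigma)$ be the set of extensions $K/k$ in $\overline k$
with Galois group $G$ and signature $\sigma$, ordered by discriminant.
We recall the conjecture only for doubly transitive $G$.
The non-trivial part of the permutation character is then absolutely irreducible,
and the conjecture concerns $\Cl(K/k)$ simply as an abelian group.

\begin{conj}[{Malle, \cite[Conjecture 2.1]{Ma2}}]
Suppose that $p\nmid n$, and that $k$ contains the $p$-th roots of unity
but not the $p^2$-th roots of unity.
As $K$ runs over $\cK(\Sigma)$, each finite abelian $p$-group $H$ occurs as
the Sylow $p$-subgroup of $\Cl(K/k)$ with a positive probability, given by
an explicit formula in $H$, $p$ and the relative unit rank.
\end{conj}

We omit the formula, because we shall contradict the weaker assertion
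that the trivial group occurs at least once.

Our bound is expressed through Selmer groups; see \S\ref{ssloc} for details.
Let $\F$ be a finite field of characteristic $p$, and $X$ a finite $\F[G_k]$-module.
Let $\Sel(k,X)\subseteq H^1(k,X)$ consist of the classes that are unramified
at all finite places and trivial at all infinite places, and put
$s(X):=\dim_\F\Sel(k,X)$.
To $K/k$ we attach the module $M$ of all functions $\Omega\to\F$, and its
\emph{augmentation submodule}
\[
M_0:=\Bigl\{\phi\in M \Bigm| \sum_{\omega\in\Omega}\phi(\omega)=0\Bigr\}.
\]

\begin{thm}\label{thmmain}
Suppose that $p\nmid n$.
Let $W\subseteq N\subseteq M_0$ be $\F[G_k]$-submodules, and put $V:=N/W$. Then
\[
\rk_p\Cl(K/k)\ \ge\ s(V)-a(k)\dim_\F W-(n-1).
\]
In particular, if $G_k$ acts trivially on $V$, then
\[
\rk_p\Cl(K/k)\ \ge\ \dim_\F V\cdot\rk_p\Cl(k)-(a(k)+1)(n-1).
\]
\end{thm}

\begin{rem}
The term $n-1$ can be replaced by the sum of the dimensions of three spaces
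of Galois invariants. This refinement is Theorem \ref{thmsharp}.
\end{rem}

Since $p\nmid n$, the module $M_0$ has neither a non-zero trivial submodule
nor a non-zero trivial quotient.
It may nevertheless have a non-zero trivial \emph{subquotient}.
This happens for the group $\PSL_3(\F_4)$,
which acts doubly transitively on the $21$ points of $\PP^2(\F_4)$.

\begin{cor}\label{cor21}
Every number field $k$ has infinitely many extensions $K/k$ of degree $21$
with Galois group $\PSL_3(\F_4)$, and each of them satisfies
\[
\rk_2\Cl(K/k)\ \ge\ 2\rk_2\Cl(k)-9a(k)-2.
\]
If $k$ is imaginary quadratic with at least $7$ ramified primes,
or real quadratic with at least $13$ ramified primes,
then $\#\Cl(K/k)$ is even for all these $K$.
Hence Malle's conjecture is false for $p=2$ over such a field $k$.
\end{cor}

\begin{rem}
One such base field is $\Q(\sqrt{-510510})$, where
$510510=2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17$.
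The integers with a bounded number of prime factors have density zero,
so the corollary applies to $100\%$ of quadratic fields.
Bartel--Lenstra \cite{BL} gave two counterexamples to the heuristics of
Cohen--Lenstra--Martinet.
One involves infinitely many primes at once, and the other depends on ordering
the fields by discriminant.
The failure in Corollary \ref{cor21} concerns a single prime,
and it persists under every ordering and in every subfamily.
\end{rem}

There are similar examples for every $p$, and the coefficient of $\rk_p\Cl(k)$
can be made arbitrarily large.
Take an integer $f\ge2$, and put
\[
q:=p^f,\qquad d:=\frac{q-1}{p-1},\qquad n:=\frac{q^d-1}{q-1}.
\]
The group $\PSL_d(\F_q)$ acts doubly transitively on the $n$ points of
$\PP^{d-1}(\F_q)$, and $n\equiv1\pmod p$.

\begin{cor}\label{corall}
Let $G$ be the permutation group $\PSL_d(\F_q)$ just described.
\begin{enumerate}[{\rm (i)}]
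\item Every extension of number fields $K/k$ with Galois group $G$ satisfies
\[
\rk_p\Cl(K/k)\ \ge\ f\cdot\rk_p\Cl(k)-(a(k)+1)(n-1).
\]
\item For every $R>0$ there is a number field $k$, containing the $p$-th but not
the $p^2$-th roots of unity, which has infinitely many extensions $K/k$ with
Galois group $G$, all of them with $\rk_p\Cl(K/k)\ge R$.
\end{enumerate}
Hence Malle's conjecture is false for every prime $p$.
\end{cor}

\begin{rem}
Our counterexamples need a non-semisimple module $M_0$ and a base field
with large $p$-class group.
They do not contradict the conjecture for $k=\Q$ or for symmetric groups.
Nor do they affect predictions restricted to primes not dividing $\#G$,
such as those of \cite{SW}, or to primes that are good in the sense of \cite{CM}.
What they show is that being prime to the degree is not a sufficient hypothesis on $p$.
\end{rem}

The proof of Theorem \ref{thmmain} has two steps.
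We pass from $V$ to $N$ by global duality, which turns the surjection $N\to V$
into an injection of dual modules.
We then map $\Sel(k,N)$ into $\Sel(k,M_0)$, whose elements define unramified
abelian extensions of $K$.
The idea of comparing class groups through the constituents of finite Galois
modules appears in the transfer principles of Tsimerman \cite{Ts} and
Shankar--Tsimerman \cite{ST}, where the comparisons hold up to small powers
of the discriminant.
For our purpose the error has to be independent of the ramification.
Lower bounds for Selmer groups in families, obtained by applying global duality
to submodules, are studied by Koymans--Smith \cite{KS}.
The submodule structure of the permutation modules that we use was determined
by Bardoe--Sin \cite{BS}; we prove directly the few facts about them that we need.

Section \ref{secprelim} collects the facts on Selmer groups,
and \S\ref{secproof} contains the proof of Theorem \ref{thmmain}.
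In \S\ref{secapp} we construct the trivial subquotients and deduce
Corollaries \ref{cor21} and \ref{corall}.

\subsubsection*{Notation}
For a finite abelian group $A$, put $\rk_pA:=\dim_{\F_p}A/pA$.
Galois modules are discrete, and cohomology is continuous.
Dimensions are taken over $\F$ unless another field is indicated.
For a finite $\F[G_k]$-module $X$, put $X^*:=\Hom_{\Z}(X,\mu_p)$.
This is an $\F[G_k]$-module of the same dimension as $X$. We write
\[
h^0(X):=\dim H^0(k,X),\qquad
h^0_\infty(X):=\sum_{v\mid\infty}\dim H^0(k_v,X),
\]
where $H^0$ always denotes the full space of invariants.

\section{Preliminaries on Selmer groups}\label{secprelim}

\subsection{Local conditions and duality}\label{ssloc}

Let $X$ be a finite $\F[G_k]$-module.
For a finite place $v$ of $k$, let $I_v$ be the inertia subgroup of $G_{k_v}$.

\begin{defn}
For each place $v$ of $k$, including those above $p$, put
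\[
\cL_v(X):=
\begin{cases}
\Ker\bigl(H^1(k_v,X)\to H^1(I_v,X)\bigr)&\text{if $v$ is finite},\\
0&\text{if $v$ is infinite}.
\end{cases}
\]
Let $\cL_v(X)^\perp\subseteq H^1(k_v,X^*)$ be the annihilator of $\cL_v(X)$
under the local Tate pairing $\langle\ ,\ \rangle_v$. Define
\begin{align*}
\Sel(k,X)&:=\{x\in H^1(k,X)\mid x_v\in\cL_v(X)\text{ for all }v\},\\
\Sel^\perp(k,X^*)&:=\{y\in H^1(k,X^*)\mid y_v\in\cL_v(X)^\perp\text{ for all }v\}.
\end{align*}
These are $\F$-vector spaces. Their dimensions are denoted by $s(X)$ and
$s^\perp(X)$, respectively.
\end{defn}

A homomorphism $X\to Y$ carries $\cL_v(X)$ into $\cL_v(Y)$.
This holds at every place, whether or not $X$ and $Y$ are ramified there.

We use the following consequence of Poitou--Tate duality, due to Greenberg and Wiles.

\begin{thm}[{\cite[Theorem 8.7.9]{NSW}}]\label{thmGW}
The groups $\Sel(k,X)$ and $\Sel^\perp(k,X^*)$ are finite, and
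\[
\frac{\#\Sel(k,X)}{\#\Sel^\perp(k,X^*)}
=\frac{\#H^0(k,X)}{\#H^0(k,X^*)}\prod_v\frac{\#\cL_v(X)}{\#H^0(k_v,X)},
\]
where $v$ runs over all places of $k$.
\end{thm}

\begin{lem}\label{lemGW}
We have
\[
s(X)-h^0(X)+h^0_\infty(X)=s^\perp(X)-h^0(X^*).
\]
\end{lem}

\begin{proof}
Let $v$ be finite.
The groups $H^0(k_v,X)$ and $\cL_v(X)$ are the kernel and the cokernel of
$\mathrm{Frob}_v-1$ on the finite group $X^{I_v}$, so they have the same order.
Thus only the infinite places contribute to the product in Theorem \ref{thmGW}.
Now take logarithms to the base $\#\F$.
\end{proof}

\subsection{Permutation modules and class groups}

Let $K/k$, $\Omega$, $M$ and $M_0$ be as in \S\ref{secintro}.
The action on $M$ is given by $(g\phi)(\omega)=\phi(g^{-1}\omega)$.

\begin{lem}\label{lemclass}
We have $s(M)=\rk_p\Cl(K)$, and $s(\F)=\rk_p\Cl(k)$ for the trivial module $\F$.
If $p\nmid n$, then $s(M_0)=\rk_p\Cl(K/k)$.
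\end{lem}

\begin{proof}
For $\omega\in\Omega$, let $G_\omega\subseteq G_k$ be its stabilizer.
A cocycle $c\colon G_k\to M$ gives homomorphisms
\[
\chi_\omega\colon G_\omega\longrightarrow\F,\qquad g\longmapsto c(g)(\omega),
\]
which depend only on the class of $c$.
The cocycle relation shows that
\begin{equation}\label{eqconj}
\chi_{\tau\omega}(\tau g\tau^{-1})=\chi_\omega(g)
\qquad(\tau\in G_k,\ g\in G_\omega).
\end{equation}
Fix $\omega_0\in\Omega$, and identify $G_{\omega_0}$ with $G_K$.
By Shapiro's lemma, $c\mapsto\chi_{\omega_0}$ is an isomorphism
$H^1(k,M)\simeq\Hom(G_K,\F)$.

Let $D$ be a closed subgroup of $G_k$.
Shapiro's lemma, applied to each $D$-orbit in $\Omega$, shows that $c$ vanishes in
$H^1(D,M)$ if and only if $\chi_\omega$ vanishes on $D\cap G_\omega$ for all $\omega$.
Let $D$ run over the inertia groups at the finite places of $\overline k$
and the decomposition groups at its infinite places.
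This family is stable under conjugation.
So \eqref{eqconj} shows that the class of $c$ lies in $\Sel(k,M)$ if and only if
$\chi_{\omega_0}$ vanishes on all the groups $D\cap G_K$.
This means that $\chi_{\omega_0}$ factors through the Galois group of the
Hilbert class field of $K$. Therefore
\[
\Sel(k,M)\simeq\Hom(\Cl(K),\F).
\]
This proves the first assertion, and the case $K=k$ gives the second.

Suppose that $p\nmid n$.
Then $M=\F\oplus M_0$, where $\F$ is the module of constant functions, so
$s(M_0)=\rk_p\Cl(K)-\rk_p\Cl(k)$.
Extension of ideals followed by the norm is multiplication by $n$ on $\Cl(k)$.
Hence the $p$-part of $\Cl(K)$ is the direct sum of the $p$-parts of
$\Cl(k)$ and $\Cl(K/k)$, and the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

We first treat quotients.
A class in $\Sel(k,V)$ need not lift to $\Sel(k,N)$, and there may be a
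local obstruction at every ramified place.
Even so, the dimensions can be compared with no loss at the finite places.

\begin{prop}\label{propquot}
Let $0\to W\to N\xrightarrow{\ \pi\ }V\to0$ be an exact sequence of finite
$\F[G_k]$-modules. Then
\[
s(N)\ \ge\ s(V)-h^0_\infty(W)-h^0(V)-h^0(W^*).
\]
\end{prop}

\begin{proof}
The dual sequence $0\to V^*\to N^*\to W^*\to0$ gives an exact sequence
\[
0\to H^0(k,V^*)\to H^0(k,N^*)\to H^0(k,W^*)\to
H^1(k,V^*)\xrightarrow{\ \pi^*\ }H^1(k,N^*).
\]
So the kernel of $\pi^*$ has dimension $h^0(V^*)-h^0(N^*)+h^0(W^*)$.

Let $y\in\Sel^\perp(k,V^*)$, let $v$ be any place, and let $x\in\cL_v(N)$.
Since $\pi x\in\cL_v(V)$, we have
\[
\langle x,\pi^*y_v\rangle_v=\langle\pi x,y_v\rangle_v=0.
\]
Thus $\pi^*$ maps $\Sel^\perp(k,V^*)$ into $\Sel^\perp(k,N^*)$. Consequently
\[
s^\perp(N)-h^0(N^*)\ \ge\ s^\perp(V)-h^0(V^*)-h^0(W^*).
\]
Applying Lemma \ref{lemGW} to $N$ and to $V$, we obtain
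\[
s(N)-h^0(N)+h^0_\infty(N)\ \ge\ s(V)-h^0(V)+h^0_\infty(V)-h^0(W^*).
\]
Taking invariants is left exact, so
$h^0_\infty(N)\le h^0_\infty(W)+h^0_\infty(V)$.
As $h^0(N)\ge0$, the proposition follows.
\end{proof}

\begin{prop}\label{propsub}
Let $N$ be a submodule of a finite $\F[G_k]$-module $X$. Then
\[
s(X)\ \ge\ s(N)-h^0(X/N).
\]
\end{prop}

\begin{proof}
The map $H^1(k,N)\to H^1(k,X)$ carries $\Sel(k,N)$ into $\Sel(k,X)$,
and its kernel is a quotient of $H^0(k,X/N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Lemma \ref{lemclass} and Propositions \ref{propsub} and \ref{propquot},
\begin{equation}\label{eqsharp}
\begin{aligned}
\rk_p\Cl(K/k)=s(M_0)&\ge s(N)-h^0(M_0/N)\\
&\ge s(V)-h^0_\infty(W)-h^0(V)-h^0(W^*)-h^0(M_0/N).
\end{aligned}
\end{equation}
We have $h^0_\infty(W)\le a(k)\dim W$, and
\[
h^0(V)+h^0(W^*)+h^0(M_0/N)\le\dim V+\dim W+\dim(M_0/N)=n-1.
\]
This gives the first inequality.
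If $G_k$ acts trivially on $V$, then $s(V)=\dim V\cdot\rk_p\Cl(k)$ by
Lemma \ref{lemclass}.
Since $\dim W\le n-1$, the second inequality follows.
\end{proof}

We record \eqref{eqsharp} separately for use in \S\ref{ss21}.

\begin{thm}\label{thmsharp}
Under the hypotheses of Theorem \ref{thmmain},
\[
\rk_p\Cl(K/k)\ \ge\ s(V)-h^0_\infty(W)-h^0(V)-h^0(W^*)-h^0(M_0/N).
\]
\end{thm}

\section{Application to projective linear groups}\label{secapp}

We use two standard facts in this section.
First, every function $\F_q^d\to\F_q$ is given by a unique \emph{reduced}
polynomial, that is, one of degree at most $q-1$ in each variable.
Second, suppose that a transitive permutation group $G$ is the Galois group of a
regular extension of $k_1(t)$, where $k_1$ is a number field.
By Hilbert's irreducibility theorem, every finite extension $k$ of $k_1$ then has
infinitely many linearly disjoint Galois extensions with group $G$
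(see \cite[Chapters 3 and 4]{Se}).
The fixed fields of a point stabilizer give infinitely many extensions $K/k$
with Galois group $G$ in the sense of \S\ref{secintro}.

\subsection{The plane of order four}\label{ss21}

Let $\F=\F_2$, $G=\PSL_3(\F_4)$ and $\Omega=\PP^2(\F_4)$.
There are $21$ points and $21$ lines.
Each line has $5$ points, and each point lies on $5$ lines.
For a line $L$, let $e_L\in M$ be the characteristic function of $\Omega\setminus L$.
Let $W$ be the span of the functions $e_L$.
It is a $G$-submodule of $M_0$, because $\#(\Omega\setminus L)=16$.

Give $M$ the $G$-invariant bilinear form
$(\phi,\psi):=\sum_{\omega}\phi(\omega)\psi(\omega)$.
Since $21$ is odd, $M$ is the orthogonal direct sum of the constants and $M_0$.
So the form is non-degenerate on $M_0$.
Let $N$ be the orthogonal complement of $W$ in $M_0$.

\begin{lem}\label{lem21}
The following hold.
\begin{enumerate}[{\rm (i)}]
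\item We have $\dim W=9$, $\dim N=11$ and $W\subseteq N$.
\item The group $G$ acts trivially on $V:=N/W$.
\item We have $M_0/N\simeq\Hom(W,\F_2)$, and this module has no non-zero $G$-invariants.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $L$ is defined by $\lambda=b_1x_1+b_2x_2+b_3x_3$, then
\[
e_L=\lambda^3=\lambda\cdot\lambda^2=\sum_{i,j=1}^3b_ib_j^2\,x_ix_j^2.
\]
The nine monomials $x_ix_j^2$ are distinct and reduced, so they are linearly
independent as functions on $\F_4^3$.
Being homogeneous of degree $3$, they define linearly independent functions
$\Omega\to\F_4$.
The same independence, in the variables $b_i$, shows that the vectors
$(b_ib_j^2)_{i,j}$ with $b\ne0$ span $\F_4^9$.
Hence $W\otimes\F_4$ has dimension $9$ over $\F_4$.
Thus $\dim W=9$ and $\dim N=20-9=11$.
The number of points outside $L\cup L'$ is $16$ if $L=L'$, and $12$ otherwise.
So $(e_L,e_{L'})=0$ for all lines $L$ and $L'$, which means that $W\subseteq N$.

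(ii) The space $V$ has dimension $2$.
The group $G$ is non-abelian simple and $\GL_2(\F_2)$ is solvable,
so the action is trivial.

(iii) The isomorphism is induced by the bilinear form.
Since $G$ is transitive on lines, a $G$-invariant linear form on $W$ takes
the same value $c$ on every $e_L$.
Each point lies outside $16$ lines, so $\sum_Le_L=0$.
Hence $c=21c=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor21}]
The group $\PSL_3(\F_4)$ is the Galois group of a regular extension of $\Q(t)$;
see K\"onig \cite{Ko}, where an explicit polynomial is given.
So every number field $k$ has infinitely many extensions $K/k$ with this
permutation group as Galois group.

Let $K/k$ be any such extension, and apply Theorem \ref{thmsharp} to the modules
of Lemma \ref{lem21}.
We have $s(V)=2\rk_2\Cl(k)$, $h^0(V)=2$ and $h^0_\infty(W)\le9a(k)$.
The group $G_k$ acts trivially on $\mu_2$ and surjects onto $G$,
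so $h^0(W^*)=h^0(M_0/N)=0$. Therefore
\[
\rk_2\Cl(K/k)\ \ge\ 2\rk_2\Cl(k)-9a(k)-2.
\]

Now let $k$ be a quadratic field with $m$ ramified primes, and use genus theory.
If $k$ is imaginary, then $\rk_2\Cl(k)=m-1$ and $a(k)=1$.
The right-hand side is $2m-13$, which is positive for $m\ge7$.
If $k$ is real, then $\rk_2\Cl(k)\ge m-2$ and $a(k)=2$.
The right-hand side is at least $2m-24$, which is positive for $m\ge13$.

In both cases $k\ne\Q(\sqrt{-1})$, so the hypotheses of Malle's conjecture hold
for $p=2$.
For some signature $\sigma$ the set $\cK(G,k,\sigma)$ is infinite,
and none of its members has odd relative class number.
This contradicts the conjecture.
\end{proof}

\subsection{Arbitrary primes}\label{ssall}

Let $q=p^f$, $d$, $n$ and $G$ be as in Corollary \ref{corall}.
Thus $d\ge3$ and
\[
d(p-1)=q-1.
\]
Take $\F=\F_q$ and $\Omega=\PP^{d-1}(\F_q)$.
We regard an element of $M$ as a function on $\F_q^d$ that vanishes at $0$
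and is invariant under multiplication by $\F_q^\times$.

\begin{lem}\label{lemall}
There is a $G$-submodule $N\subseteq M_0$ that has the trivial module $\F_q^f$
as a quotient.
\end{lem}

\begin{proof}
Let $S$ be the space of homogeneous polynomials of degree $q-1$ in
$\F_q[x_1,\dots,x_d]$.
Its elements are reduced, and as functions they form a $G$-submodule of $M$.
Every monomial in $S$ has degree less than $q-1$ in some variable,
so its sum over $\F_q^d$ is zero.
For an element of $M$, the sum over $\F_q^d$ is $q-1$ times the sum over $\Omega$.
Hence $S\subseteq M_0$.
The map $\phi\mapsto\phi^p$ preserves $M_0$ and commutes with $G$.
So the $\F_q$-span
\[
N:=\bigl\langle\,\phi^{p^i}\bigm|\phi\in S,\ 0\le i<f\,\bigr\rangle
\]
is a $G$-submodule of $M_0$.

For $0\le j<f$, consider the reduced monomial
\[
u_j:=(x_1x_2\cdots x_d)^{(p-1)p^j}.
\]
It has degree $p^j(q-1)$.
We have $u_0\in S$ and $u_j=u_0^{p^j}\in N$.
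For $\phi\in M$, let $c_j(\phi)$ be the coefficient of $u_j$ in the reduced
polynomial of $\phi$. The linear map
\[
c:=(c_0,\dots,c_{f-1})\colon N\longrightarrow\F_q^f
\]
is surjective, because it sends $u_0,\dots,u_{f-1}$ to the standard basis.
It remains to show that $c$ is $G$-invariant.

First consider $c_0$ on $S$.
The ideal $J:=(x_1^p,\dots,x_d^p)$ is generated by the $p$-th powers of all linear
forms, so it is stable under $\SL_d(\F_q)$.
The only monomial of degree $d(p-1)$ outside $J$ is $u_0$.
Thus $S/(S\cap J)$ is one-dimensional, and $c_0$ identifies it with $\F_q$.
The group $\SL_d(\F_q)$ is generated by elements of order $p$,
so it acts trivially on this line.
Hence $c_0|_S$ is $G$-invariant.
For $0<j<f$ we have $c_j|_S=0$, since $u_j$ has degree greater than $q-1$.

The $p$-th power map permutes the reduced monomials, viewed as functions.
It sends $u_j$ to $u_{j+1}$, where the indices are read modulo $f$.
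So for $\phi\in S$ and $0\le i,j<f$,
\[
c_j(\phi^{p^i})=c_{j-i}(\phi)^{p^i}=
\begin{cases}
c_0(\phi)^{p^i}&\text{if }j=i,\\
0&\text{if }j\ne i.
\end{cases}
\]
The right-hand side is unchanged when $\phi$ is replaced by $g\phi$ with $g\in G$.
Since the functions $\phi^{p^i}$ span $N$, the map $c$ is $G$-invariant.
\end{proof}

To construct the base fields we use the following theorem, which originates in
the work of Harbater \cite{Ha}.

\begin{thm}[Harbater, Pop; see \cite{Po}]\label{thmHP}
Let $F$ be a field that is henselian with respect to a non-trivial valuation.
Then every finite group is the Galois group of a regular extension of $F(t)$.
\end{thm}

\begin{lem}\label{lembase}
There is an integer $D$ with the following property.
For every $m\ge1$ there is a number field $k$ of degree $D$ such that
\begin{enumerate}[{\rm (i)}]
\item $k$ contains the $p$-th but not the $p^2$-th roots of unity,
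\item $k$ has infinitely many extensions with Galois group $G$, and
\item $\rk_p\Cl(k)\ge m-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a prime $\ell\equiv1+p\pmod{p^2}$.
Then $\Q_\ell$ contains the $p$-th but not the $p^2$-th roots of unity.
Let $F$ be the algebraic closure of $\Q$ in $\Q_\ell$.
It is henselian, so Theorem \ref{thmHP} gives a regular Galois extension of $F(t)$
with group $G$.
This extension and its automorphisms are defined over a number field
$k_1\subseteq F$, which we may take to contain $\mu_p$.
Put $D:=p[k_1:\Q]$.

Choose distinct primes $r_1,\dots,r_m\equiv1\pmod{\ell p^3}$ that are unramified
in $k_1$.
Each $r_i$ is a $p$-th power in $\Q_\ell$, in $\Q_p$ and in $\mathbb R$.
Fix $p$-th roots $\rho_i\in F$ of the $r_i$, and put
\[
k:=k_1(\rho_1\rho_2\cdots\rho_m),\qquad E:=k_1(\rho_1,\dots,\rho_m).
\]
Since $k_1\subseteq k\subseteq\Q_\ell$, properties (i) and (ii) hold.

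The $r_i$ are independent in $k_1^\times/k_1^{\times p}$, as one sees from their
valuations.
By Kummer theory, $[k:\Q]=D$ and $\Gal(E/k)\simeq(\Z/p\Z)^{m-1}$.
The places above $p$ and the infinite places split completely in $E/k$.
Among the other places, only those above some $r_i$ could ramify.
But $E$ is generated over $k$ by the $\rho_j$ with $j\ne i$,
so $E/k$ is unramified above $r_i$ as well.
Hence $E$ lies in the Hilbert class field of $k$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corall}]
Assertion (i) follows from Theorem \ref{thmmain} and Lemma \ref{lemall}.
For (ii), take $k$ as in Lemma \ref{lembase}.
Since $a(k)\le D$, every extension $K/k$ with Galois group $G$ satisfies
\[
\rk_p\Cl(K/k)\ \ge\ f(m-1)-(D+1)(n-1).
\]
The integers $D$ and $n$ do not depend on $m$, so the right-hand side is
at least $R$ for large $m$.

For such a field $k$, the hypotheses of Malle's conjecture hold, and
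$\cK(G,k,\sigma)$ is infinite for some signature $\sigma$.
No $p$-group of rank less than $R$ occurs as the Sylow $p$-subgroup of
$\Cl(K/k)$ in this family. This contradicts the conjecture.
\end{proof}

\end{document}
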